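\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\ks}{{\mathcal K}}
\newcommand{\al}{{\mathcal A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lip}[1]{\Vert #1\Vert_{\rm L}}
\newcommand{\tn}[1]{\vert\!\vert\!\vert #1\vert\!\vert\!\vert}
\newcommand{\pf}{\noindent{\it Proof}\quad}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{The optimal rate for approximating macroscopic observables with commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ogata proved that finitely many spatial means of observables on $N$ quantum spins are within $o(1)$ of commuting matrices in norm. We show that for $m$ observables the distance is at most $Cm/\sqrt N$, where $C$ is a universal constant, and that the order $N^{-1/2}$ is attained by every noncommuting family. The upper bound comes from an inequality for arbitrary self-adjoint operators on a tensor product, in terms of their commutators with each other and with one-site unitaries. It also covers summable interactions of any range, with no translation invariance.
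\end{abstract}

\section{Introduction}
A finite quantum spin system consists of a set $\Lambda$ of $N$ sites and a Hilbert space
\[
\hs=\bigotimes_{s\in\Lambda}{\mathbb C}^{d_s}.
\]
We write $\al$ for the algebra of operators on $\hs$, $n$ for $\dim\hs$, and $\tau=\Tr/n$ for the normalized trace. If all $d_s$ equal $d$, then $\gamma_s(A)$ denotes the copy of $A\in M_d({\mathbb C})$ at the site $s$. Ogata \cite{og} proved that the distance $\varepsilon_N$ in the following theorem tends to zero. We determine its order.

\begin{thm}\label{main}
Let $A_1,\cdots,A_m\in M_d({\mathbb C})$ be self-adjoint contractions, and put
\[
H_{i,N}:=\frac1N\sum_{s\in\Lambda}\gamma_s(A_i).
\]
Let $\varepsilon_N$ be the infimum of $\max_i\Vert H_{i,N}-Y_i\Vert$ over all mutually commuting self-adjoint $Y_1,\cdots,Y_m\in\al$. Then for all $d$, $m$ and $N$,
\[
\frac{\max_{i,j}\Vert[A_i,A_j]\Vert}{5\sqrt N}\le\varepsilon_N\le\frac{Cm}{\sqrt N},
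\]
where $C$ is a universal constant.
\end{thm}

The upper bound does not require the observables to be spatial means. Let ${\mathcal U}_s$ be the group of unitaries acting on the site $s$ only. For $H\in\al$, set
\[
c_s(H):=\max_{u\in{\mathcal U}_s}\Vert[H,u]\Vert,\qquad
\lip H:=\Big(\sum_{s\in\Lambda}c_s(H)^2\Big)^{1/2}.
\]
This seminorm is an $\ell^2$ variant of the quantum Lipschitz constant of \cite{dmtl}.

\begin{thm}\label{gen}
There is a universal constant $C$ such that, for any self-adjoint $H_1,\cdots,H_m\in\al$, there are mutually commuting self-adjoint $Y_1,\cdots,Y_m\in\al$ with
\begin{equation}\label{bound}
\Big\Vert\sum_{i=1}^m(H_i-Y_i)^2\Big\Vert\le
Cm\Big(\sum_{i=1}^m\lip{H_i}^2+\max_i\sum_{j=1}^m\Vert[H_i,H_j]\Vert\Big).
\end{equation}
The factor $Cm$ cannot be replaced by a function which is $o(m)$.
\end{thm}

Neither term on the right of (\ref{bound}) can be omitted, by \cite{dav} and Appendix \ref{sharp} respectively. Theorem \ref{gen} gives the rate $N^{-1/2}$ for all interactions whose strength per site is bounded (see Appendix \ref{int}).

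For two matrices, the existence of commuting approximants is Lin's theorem \cite{lin}. Its optimal form, due to Kachkovskiy and Safarov \cite{ks}, gives $\varepsilon_N=O(N^{-1/2})$ when $m=2$. For three matrices, small commutators are not sufficient \cite{dav}. Ogata's proof works for all $m$ and $d$, but it argues by contradiction and gives no rate. The only rates known to us for $m\ge3$ are those of Herrera \cite{her1,her2}, for $d=2$. He obtains $N^{-1/7}$ by an explicit construction, and $N^{-1/5}$ with the help of \cite{ks}. His first result has numerical constants and respects transposition. We address neither point, and we do not determine the best dependence on $m$ in the special case of Theorem \ref{main}.

Our plan is taken from \cite{og}, which builds on \cite{eglp,gl}. One first approximates after adding a commuting direct summand. One then finds room for that summand inside the system, where the entropy is higher. In \cite{og} the errors accumulate along a tower of ideals. Here all entropy levels are treated at once, so an error is incurred only a bounded number of times.

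In Section \ref{mult} we introduce a function $\nu(x)$ which counts approximate joint eigenvectors near $x$, and show that it grows quickly toward the center of the spectrum. In Section \ref{stab} we contract the observables to scalars along the depolarizing semigroup. This produces a commuting summand whose multiplicities are controlled by $\nu$. In Section \ref{proof} we absorb the summand and prove the theorems. Throughout, $C$ denotes a universal constant whose value may change from line to line.

\section{The multiplicity function $\nu(x)$}\label{mult}
We fix a tuple $X=(X_1,\cdots,X_m)$ of self-adjoint elements of $\al$ such that
\begin{equation}\label{norm}
\tau(X_i)=0,\qquad\sum_i\lip{X_i}^2\le1,\qquad\max_i\sum_j\Vert[X_i,X_j]\Vert\le1.
\end{equation}
The Euclidean norm of $y\in{\mathbb R}^m$ is denoted by $|y|$. We put $\Delta_y:=\sum_i(X_i-y_i)^2$, and let $P_y(r)$ be the spectral projection of $\Delta_y$ for $[0,r^2]$.

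We begin with an approximate joint measurement of the $X_i$, in the spirit of Hastings \cite{has}. We truncate it so that the rank of each outcome is controlled.

\begin{lem}\label{dil}
There is a universal constant $C_0$ with the following property. Put $R:=2C_0\sqrt m$, $P_x:=P_x(R)$ and $\ks:=\bigoplus_{x\in{\mathbb Z}^m}P_x\hs$. Let $1_x$ be the projection onto the summand $x$, and $D_i:=\sum_xx_i1_x$. Then there is $V:\hs\to\ks$ such that
\[
\tfrac34\le V^*V\le1,\qquad\Vert D_iV-VX_i\Vert\le C,\quad i=1,\cdots,m.
\]
\end{lem}
\pf Fix a smooth real function $\phi$ supported in $[-1,1]$ with $\sum_{k\in{\mathbb Z}}\phi(t-k)^2=1$. For self-adjoint $A$, the map $J_A\psi:=(\phi(A-k)\psi)_k$ is an isometry from $\hs$ to $\ell^2({\mathbb Z})\otimes\hs$. By Poisson summation,
\[
f_\theta(t):=\sum_ke^{ik\theta}\phi(t-k)=\sum_{l\in{\mathbb Z}}\hat\phi(\theta+2\pi l)e^{i(\theta+2\pi l)t},\qquad 0\le\theta\le2\pi.
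\]
As $\hat\phi$ decays rapidly and $\Vert[e^{i\xi A},B]\Vert\le|\xi|\,\Vert[A,B]\Vert$, we have $\Vert[f_\theta(A),B]\Vert\le C\Vert[A,B]\Vert$ uniformly in $\theta$. Parseval's identity in $\theta$ gives
\begin{equation}\label{jab}
\Vert(1\otimes B)J_A-J_AB\Vert\le C\Vert[A,B]\Vert.
\end{equation}
Let $K:\hs\to\ell^2({\mathbb Z}^m)\otimes\hs$ be the isometry obtained by applying $J_{X_1},\cdots,J_{X_m}$ in turn. Its components are $K_x=\phi(X_m-x_m)\cdots\phi(X_1-x_1)$. Moving $X_i$ through the factors one by one, we get $\Vert(1\otimes X_i)K-KX_i\Vert\le C$ from (\ref{jab}) and (\ref{norm}).

Write $D_i$ for multiplication by $x_i$ on this larger space as well. Then $\Vert D_iJ_{X_i}-J_{X_i}X_i\Vert\le1$, and $D_i$ commutes with the later factors. Hence $\Vert D_iK-KX_i\Vert\le C$. It follows that $\Vert(1\otimes X_i-D_i)K\Vert\le C_0$ for a universal $C_0$, and therefore
\[
\sum_xK_x^*(1-P_x)K_x\le R^{-2}\sum_xK_x^*\Delta_xK_x\le R^{-2}C_0^2m=\tfrac14 .
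\]
Since $\bigoplus_xP_x$ commutes with $D_i$, we may take $V:=(\bigoplus_xP_x)K$.\eop

\begin{defn}
The multiplicity function of $X$ is $\nu(x):=\rank P_x$, $x\in{\mathbb Z}^m$. Its support, a finite set, is denoted by $\Omega$. For $x\in\Omega$ we put
\[
\rho(x):=\sqrt{\log(n/\nu(x))},\qquad\lambda(x):=m+\sqrt m\,\rho(x).
\]
\end{defn}
The function $\log\nu$ is a finite volume counterpart of the entropy function of \cite{og}. Factors of size $e^{C\lambda(x)}$ in front of $\nu(x)$ will turn out to be harmless.

\begin{lem}\label{reloc}
For all $y\in{\mathbb R}^m$ and $r\ge0$,
\[
\rank P_y(r)\le\sum_{x\,:\,|x-y|\le2r+C\sqrt m}\nu(x).
\]
\end{lem}
\pf For a unit vector $\psi\in P_y(r)\hs$, Lemma \ref{dil} gives
\[
\Big(\sum_x|x-y|^2\Vert1_xV\psi\Vert^2\Big)^{1/2}\le r+C\sqrt m=:r'.
\]
So the summands with $|x-y|>2r'$ contribute at most $1/4$ to $\Vert V\psi\Vert^2\ge3/4$. Thus $\sum_{|x-y|\le2r'}1_xV$ is injective on $P_y(r)\hs$.\eop

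Let $E_s(A):=\int_{{\mathcal U}_s}uAu^*du$, where $du$ is the Haar measure. The depolarizing semigroup is
\[
\Phi_t:=\prod_{s\in\Lambda}\big(e^{-t}\,{\rm id}+(1-e^{-t})E_s\big),\qquad0\le t\le\infty .
\]
Each $\Phi_t$ is unital, completely positive and trace preserving, and $\Phi_\infty=\tau(\cdot)1$. For a density matrix $\omega$, put $\Ent(\omega):=\Tr\omega\log(n\omega)$.

\begin{lem}\label{semi}
Let $H\in\al$ be self-adjoint, and put $v(t):=2t^{-1/2}e^{-t/2}$, so that $\int_0^\infty v<6$.
\begin{description}
\item[(i)] $0\le\Phi_t(H^2)-\Phi_t(H)^2\le\lip H^2$ for $0\le t\le\infty$.
\item[(ii)] For every density matrix $\omega$ and $0\le t<t'\le\infty$,
\[
\big|\Tr\omega(\Phi_t(H)-\Phi_{t'}(H))\big|\le\lip H\sqrt{\Ent(\omega)}\int_t^{t'}v .
\]
\end{description}
\end{lem}
\pf See Appendix \ref{ent}.\eop

Let $0\ne x\in\Omega$, $\omega=P_x/\nu(x)$ and $H=\sum_ix_iX_i/|x|$. Then $\lip H\le1$, $\Ent(\omega)=\rho(x)^2$ and $\Tr\omega H\ge|x|-R$. Hence (ii) gives
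\begin{equation}\label{conc}
|x|\le R+6\rho(x),\qquad x\in\Omega.
\end{equation}
We shall use the weight $w(x):=3^{-m}2^{-\sum_i|x_i|}$. As $\sum_i|x_i|\le\sqrt m\,|x|$, it satisfies
\begin{equation}\label{wt}
\sum_{x\in{\mathbb Z}^m}w(x)=1,\qquad w(x)^{-1}\le e^{C\lambda(x)}\quad(x\in\Omega).
\end{equation}
The next lemma is an isoperimetric inequality of Gaussian type.

\begin{lem}\label{iso}
Put $\varrho_y(r):=\sqrt{-\log\tau(P_y(r))}$. If $8\le\varrho_y(r)<\infty$, then
\[
\varrho_y(r+12)\le\varrho_y(r)-\tfrac12 .
\]
\end{lem}
\pf See Appendix \ref{pfiso}.\eop

\begin{prop}\label{grow}
For every $\theta\ge1$ there is $L$, depending only on $\theta$, with the following property. If $x\in\Omega$ and $|x|>L\sqrt m$, then there is $x'\in\Omega$ such that
\[
|x'-x|\le L\sqrt m,\qquad\nu(x')\ge e^{\theta\lambda(x)}\nu(x).
\]
\end{prop}
\pf Let $a\ge8$ be a number to be chosen, and $k:=\lceil a\sqrt m\rceil$. By (\ref{conc}), if $L$ is a large enough multiple of $a$, then $|x|>L\sqrt m$ implies $\rho(x)>2k$. Now $\varrho_x$ is nonincreasing, $\varrho_x(R)=\rho(x)$, and $\rho(x)-k>8$. So $2k$ applications of Lemma \ref{iso} give $\varrho_x(R+24k)\le\rho(x)-k$. Hence
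\[
\rank P_x(R+24k)\ge e^{2k\rho(x)-k^2}\nu(x)\ge e^{k\rho(x)}\nu(x)\ge e^{a\lambda(x)/2}\nu(x).
\]
Apply Lemma \ref{reloc}. The ball occurring there has radius at most $Ca\sqrt m$. It contains at most $(Ca)^m$ lattice points, because the ball of radius $\sqrt m$ in ${\mathbb R}^m$ has volume at most $5^m$. As $m\le\lambda(x)$, one of these points satisfies
\[
\nu(x')\ge e^{(a/2-\log(Ca))\lambda(x)}\nu(x).
\]
Choose $a$ with $a/2-\log(Ca)\ge\theta$, and then $L$.\eop

\section{Approximation after adding a commuting tuple}\label{stab}
For an $m$-tuple $Z$ of self-adjoint matrices, put $\tn Z:=\Vert\sum_iZ_i^2\Vert^{1/2}$. This is a norm, and $\max_i\Vert Z_i\Vert\le\tn Z\le\sqrt m\max_i\Vert Z_i\Vert$. We write
\[
Z\approx Z'\quad\mbox{if}\quad\tn{Z-U^*Z'U}\le C\sqrt m\quad\mbox{for some unitary }U.
\]
This relation is symmetric and is preserved by adding a common direct summand. We shall compose it only a bounded number of times. For a finitely supported $\mu:{\mathbb Z}^m\to{\mathbb Z}_{\ge0}$, let $D^\mu$ be the commuting tuple which has each $x$ as a joint eigenvalue of multiplicity $\mu(x)$. The zero tuple on ${\mathbb C}^r$ is denoted by $0_r$.

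We want to follow the path $\Phi_t(X)$ from $X$ to $0_n$. Its speed is large in norm, but moderate outside subspaces of small dimension. The next lemma provides an operator which dominates the speed and almost commutes with the position.

\begin{lem}\label{weight}
Let $Z_1,\cdots,Z_q\in\al$ be self-adjoint, with $|\Tr\omega Z_i|\le6\sqrt{\Ent(\omega)}$ for all density matrices $\omega$. Put $b:=\log(4q)$. There is a positive invertible $G\in\al$ such that:
\begin{description}
\item[(i)] $\pm Z_i\le G^2$ and $\Vert[Z_i,G]G^{-1}\Vert\le3$ for all $i$.
\item[(ii)] If $0\le M\le1$ and $\Tr M\le p$, where $0<p\le n$, then
\[
\Tr(G^2M)\le9p\,(b+4+\log(n/p)).
\]
In particular, $\Vert G\Vert^2\le9(b+4+\log n)$.
\end{description}
\end{lem}
\pf Taking for $\omega$ a normalized spectral projection of $Z_i$, we see that the spectral subspace $\{|Z_i|>r\}$ has dimension at most $2ne^{-r^2/36}$. For $k\ge1$, put $a_k:=3(k+b)$, and let $N_k$ be the intersection of the spectral subspaces $\{|Z_i|\le a_k\}$, $i=1,\cdots,q$. Since $a_k^2/36\ge kb$, its codimension is at most $2q(4q)^{-k}n$. Define $F_0:=\{0\}$ and
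\[
F_k:=\{\psi\;:\;Z_{i_1}\cdots Z_{i_l}\psi\in N_{k+l}\ \mbox{for all }l\ge0\mbox{ and all }i_1,\cdots,i_l\}.
\]
These subspaces increase, $Z_iF_k\subset F_{k+1}$, and $\Vert Z_i|_{F_k}\Vert\le a_k$. Moreover, for $k\ge1$,
\[
{\rm codim}\,F_k\le\sum_{l\ge0}q^l\cdot2q(4q)^{-k-l}n\le e^{1-k}n .
\]
In particular $F_k=\hs$ for large $k$. Let $\Pi_k$ be the projection onto $F_k\ominus F_{k-1}$, and set
\[
G:=\sum_{k\ge1}g_k\Pi_k,\qquad g_k:=\sqrt{3a_k}.
\]
Being self-adjoint, $Z_i$ is block tridiagonal with respect to the $\Pi_k$. The blocks $\Pi_kZ_i\Pi_k$ and $\Pi_{k+1}Z_i\Pi_k$ have norm at most $a_k$. This gives $\pm Z_i\le\sum_k3a_k\Pi_k=G^2$. The operator $[Z_i,G]G^{-1}$ has only two nonzero block diagonals. Its blocks between $k$ and $k+1$ have norm at most $a_k(g_{k+1}-g_k)/g_k\le3/2$. This proves (i).

For (ii), note that $G^2=9(b+\sum_{k\ge0}F_k^\perp)$, where $F_k^\perp$ is the projection onto the orthogonal complement of $F_k$. We have $\Tr(F_k^\perp M)\le\min\{p,e^{1-k}n\}$, and the sum of these minima is at most $p(4+\log(n/p))$. The bound on $\Vert G\Vert$ is the case $p=1$.\eop

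\begin{prop}\label{swin}
There is $\mu:\Omega\to{\mathbb Z}_{\ge0}$ with $\mu(x)\le e^{C\lambda(x)}\nu(x)$ such that
\[
X\oplus D^\mu\approx0_n\oplus D^\mu .
\]
\end{prop}
\pf {\it Step 1: couplings.}
Fix an integer $T\ge9(\log(8m)+4+\log n)$. Choose $0=t_0<\cdots<t_T=\infty$ so that the integrals $\int_{t_{j-1}}^{t_j}v$ are all equal, and put $X_i^j:=\Phi_{t_j}(X_i)$. Thus $X^0=X$ and $X^T=0$. For each $j=1,\cdots,T$, the $2m$ operators
\[
X_i^j,\qquad T(X_i^j-X_i^{j-1}),\qquad i=1,\cdots,m,
\]
satisfy the hypothesis of Lemma \ref{weight}, by Lemma \ref{semi} (ii). Let $G_j$ be the resulting operator.

Let $W_j:\hs\to\hs\otimes{\mathcal E}_j$ be a Stinespring isometry with $\dim{\mathcal E}_j<\infty$, so that $\Phi_{t_j}(A)=W_j^*(A\otimes1)W_j$. By Lemma \ref{semi} (i),
\[
\Vert(X_i\otimes1)W_j-W_jX_i^j\Vert^2=\Vert\Phi_{t_j}(X_i^2)-\Phi_{t_j}(X_i)^2\Vert\le1 .
\]
Put $\ks_j:=\ks\otimes{\mathcal E}_j$ and $V_j:=(V\otimes1)W_j$. We keep the notation $D_i$, $1_x$ for the corresponding operators on $\ks_j$ and on $\hat\ks:=\bigoplus_j\ks_j$. Then $\frac34\le V_j^*V_j\le1$ and $\Vert D_iV_j-V_jX_i^j\Vert\le C$. Define
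\[
B_j:=T^{-1/2}V_jG_j:\hs\to\ks_j .
\]
We have $\Vert B_j\Vert\le1$ by the choice of $T$, and $G_j^2/T\le\frac43B_j^*B_j$. Also,
\[
\sqrt T\,(D_iB_j-B_jX_i^j)=(D_iV_j-V_jX_i^j)G_j+V_j[X_i^j,G_j].
\]
Therefore Lemma \ref{weight} (i) gives, for all $\psi\in\hs$,
\begin{equation}\label{rel}
\Vert(D_iB_j-B_jX_i^j)\psi\Vert\le C\Vert B_j\psi\Vert,\qquad
\pm(X_i^j-X_i^{j-1})\le\tfrac43B_j^*B_j .
\end{equation}
The operator $V_j^*1_xV_j=\Phi_{t_j}(V^*1_xV)$ is a positive contraction of trace at most $\nu(x)$. So Lemma \ref{weight} (ii) gives
\begin{equation}\label{trb}
\sum_{j=1}^T\Tr(B_j^*1_xB_j)\le9\nu(x)\big(\log(8m)+4+\rho(x)^2\big)\le e^{C\lambda(x)}\nu(x).
\end{equation}

\noindent{\it Step 2: a unitary on $\hs\oplus\hat\ks$.}
Let $\Sigma_j$ be the skew-adjoint operator $(\psi,u)\mapsto(B_j^*u,-B_j\psi)$ on $\hs\oplus\ks_j$, extended by zero to $\hs\oplus\hat\ks$. Put
\[
U_j:=(1-\Sigma_j)^{-1}(1+\Sigma_j),\qquad U:=U_T\cdots U_1 .
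\]
For $\xi=(\psi_0,u_1,\cdots,u_T)$ we have $U\xi=(\psi_T,y_1,\cdots,y_T)$, where $(\psi_j,y_j)=U_j(\psi_{j-1},u_j)$. Equivalently,
\begin{equation}\label{io}
\psi_j-\psi_{j-1}=B_j^*(u_j+y_j),\qquad u_j-y_j=B_j(\psi_{j-1}+\psi_j).
\end{equation}
For self-adjoint $A$ one has $\langle f,Af\rangle-\langle g,Ag\rangle={\rm Re}\langle f-g,A(f+g)\rangle$. Together with (\ref{io}), this yields
\begin{align*}
&\langle\psi_j,X_i^j\psi_j\rangle-\langle\psi_{j-1},X_i^{j-1}\psi_{j-1}\rangle
+\langle y_j,D_iy_j\rangle-\langle u_j,D_iu_j\rangle\\
&\quad=\langle\psi_{j-1},(X_i^j-X_i^{j-1})\psi_{j-1}\rangle
-{\rm Re}\langle u_j+y_j,(D_iB_j-B_jX_i^j)(\psi_{j-1}+\psi_j)\rangle .
\end{align*}
By (\ref{io}), $2B_j\psi_{j-1}=(u_j-y_j)-B_jB_j^*(u_j+y_j)$. Thus both $\Vert B_j\psi_{j-1}\Vert$ and $\Vert B_j(\psi_{j-1}+\psi_j)\Vert$ are at most $\Vert u_j\Vert+\Vert y_j\Vert$. By (\ref{rel}), the right-hand side above is at most $C(\Vert u_j\Vert^2+\Vert y_j\Vert^2)$ in absolute value.

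We now sum over $j$. The terms containing $\psi_j$ on the left telescope, and $\sum_j(\Vert u_j\Vert^2+\Vert y_j\Vert^2)\le2\Vert\xi\Vert^2$. With $Z_i:=X_i\oplus D_i$ and $Z_i':=0\oplus D_i$, we obtain
\begin{equation}\label{inter}
\Vert U^*Z_i'U-Z_i\Vert\le C .
\end{equation}
This constant does not depend on $T$.

\medskip
\noindent{\it Step 3: reduction of the multiplicities.}
A vector $u\in\ks_j$ is fixed by $U_l$ and $U_l^*$ for $l\ne j$, so $\langle u,Uu\rangle=\langle u,U_ju\rangle$. As $U_j-1=2(1-\Sigma_j)^{-1}\Sigma_j$, it follows that
\[
\Vert(U-1)u\Vert=\Vert(U_j-1)u\Vert\le2\Vert B_j^*u\Vert .
\]
By (\ref{trb}), the operator $1_x(U-1)^*(U-1)1_x$ has trace at most $e^{C\lambda(x)}\nu(x)$. Let $Q_x\le1_x$ be its spectral projection for $(w(x)/4,\infty)$, and put $\mu(x):=\rank Q_x$. By (\ref{wt}), $\mu(x)\le e^{C\lambda(x)}\nu(x)$.

Let $Q:=1_\hs\oplus\sum_xQ_x$. If $Qu=0$, then
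\[
\Vert(U^*-1)u\Vert=\Vert(U-1)u\Vert\le\sum_x\tfrac12\sqrt{w(x)}\,\Vert1_xu\Vert\le\tfrac12\Vert u\Vert .
\]
Hence $\Vert(1-Q)UQ\Vert=\Vert Q(U^*-1)(1-Q)\Vert\le\frac12$. So the compression $S:=QUQ$ to the range of $Q$ satisfies $\frac34\le S^*S\le1$. The projection $Q$ commutes with $Z_i$ and $Z_i'$, and their restrictions to its range are $X\oplus D^\mu$ and $0_n\oplus D^\mu$. From (\ref{inter}) we get $\Vert Z_i'S-SZ_i\Vert\le C$, and thus $\Vert[Z_i,S^*S]\Vert\le C$. Expanding $(S^*S)^{-1/2}$ in powers of $1-S^*S$, which has norm at most $\frac14$, gives $\Vert[Z_i,(S^*S)^{-1/2}]\Vert\le C$. Therefore the unitary $\tilde U:=S(S^*S)^{-1/2}$ on the finite dimensional range of $Q$ satisfies $\Vert Z_i'\tilde U-\tilde UZ_i\Vert\le C$ for all $i$.\eop

\section{Proof of Theorems \ref{main} and \ref{gen}}\label{proof}
It remains to remove $D^\mu$. We first split off from $X$ a commuting tuple with multiplicities
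\[
\alpha(x):=\left\lfloor\frac{w(x)\nu(x)}{(m+1)^2}\right\rfloor .
\]

\begin{lem}\label{res}
There is a tuple $X'$ such that $X\approx X'\oplus D^\alpha$.
\end{lem}
\pf Put $X_0:=1$, and list $\Omega$ in order of nondecreasing $\nu$. For each $x$ in turn, choose $\alpha(x)$ unit vectors in $P_x\hs$, one at a time. We require each new vector to be orthogonal to $X_iX_jf$, for all $0\le i,j\le m$ and all previously chosen $f$. This is possible because the number of conditions is strictly less than
\[
(m+1)^2\sum_{y\,:\,\nu(y)\le\nu(x)}\alpha(y)\le\nu(x).
\]
The spaces $\hs_f:={\rm span}\{X_if:0\le i\le m\}$ of the chosen vectors are then mutually orthogonal.

Let $\pi_f$ be the projection onto $f$, and $x(f)$ the point at which $f$ was chosen. Put $\Pi:=\sum_f\pi_f$, and let $X'$ be the compression of $X$ to $(1-\Pi)\hs$. With $A_{i,f}:=X_i-x(f)_i$, orthogonality gives
\[
X_i-(1-\Pi)X_i(1-\Pi)-\sum_fx(f)_i\pi_f
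=\sum_f\big(A_{i,f}\pi_f+\pi_fA_{i,f}-\pi_fA_{i,f}\pi_f\big).
\]
The term indexed by $f$ is supported on $\hs_f$ and has norm at most $3\Vert A_{i,f}f\Vert$. Since $\sum_i\Vert A_{i,f}f\Vert^2\le R^2$, we obtain $\tn{X-X'\oplus D^\alpha}\le3R$.\eop

Next we show that $D^\alpha$ can absorb $D^\mu$, once enough zeros are added. The argument is of the kind introduced by Block and Weinberger \cite{bw} for non-amenable spaces.

\begin{lem}\label{ponzi}
Let $\mu$ be as in Proposition \ref{swin}. There are $r\ge0$ and a finitely supported $\beta:{\mathbb Z}^m\to{\mathbb Z}_{\ge0}$ such that
\[
D^\alpha\oplus0_r\approx D^\alpha\oplus D^\mu\oplus D^\beta .
\]
\end{lem}
\pf By (\ref{wt}) there is a universal $C_1\ge1$ such that, on $\Omega$,
\[
\frac{\alpha+\mu}{w}\le e^{C_1\lambda}\nu,\qquad\frac{w}{(m+1)^2}\ge e^{-C_1\lambda}.
\]
Apply Proposition \ref{grow} with $\theta=2C_1$. Call $x\in\Omega$ outer if $|x|>L\sqrt m$, and fix a point $x'$ for each outer $x$. If $x'=y$, then $\nu(y)\ge\nu(x)$, so $\lambda(y)\le\lambda(x)$. Hence
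\[
\alpha(x)+\mu(x)\le w(x)e^{C_1\lambda(x)}\nu(x)\le w(x)e^{-C_1\lambda(y)}\nu(y)\le w(x)\frac{w(y)\nu(y)}{(m+1)^2}.
\]
Sum over the outer $x$ with $x'=y$. The left-hand sum is an integer and $\sum_xw(x)=1$, so
\[
\sum_{x\ {\rm outer},\ x'=y}(\alpha(x)+\mu(x))\le\alpha(y).
\]
In $D^\alpha\oplus D^\mu$, move each outer joint eigenvalue $x$ to $x'$, and every other one to $0$. This changes the tuple by at most $L\sqrt m$ in the norm $\tn\cdot$. The result is a direct summand of $D^\alpha\oplus0_r$ for large $r$. Let $D^\beta$ be the complementary summand.\eop

Finally, the added zeros can be cancelled.

\begin{lem}\label{sink}
If $X\oplus0_r\approx Y$ for a commuting tuple $Y$, then $X\approx Y'$ for a commuting tuple $Y'$.
\end{lem}
\pf Let $\tilde X_i$ be $X_i$ multiplied by its spectral projection for $\{|X_i|>2\}$. Then $\tn{X-\tilde X}\le2\sqrt m$. Lemma \ref{semi} (i) with $t=\infty$ gives $\tau(X_i^2)\le\lip{X_i}^2$, so $\rank\tilde X_i\le n\lip{X_i}^2/4$. Thus the sum $M$ of the ranges of the $\tilde X_i$ has dimension at most $n/4$.

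We may assume that $Y$ acts on $\hs\oplus{\mathbb C}^r$ and that $\varepsilon:=\tn{\tilde X\oplus0_r-Y}\le C\sqrt m$. Let $M'$ be the spectral subspace of $\sum_iY_i^2$ for $(\varepsilon^2,\infty)$. Every $\psi\perp M$ satisfies $\sum_i\Vert Y_i\psi\Vert^2\le\varepsilon^2\Vert\psi\Vert^2$. Hence $M'\cap M^\perp=\{0\}$, and $\dim M'\le n/4$. Let $\tilde Y$ be equal to $Y$ on $M'$ and to zero on its orthogonal complement. It is a commuting tuple with $\tn{Y-\tilde Y}\le\varepsilon$.

Any $n$-dimensional subspace containing $M+M'$ reduces both $\tilde X\oplus0_r$ and $\tilde Y$. The restriction of the former is unitarily equivalent to $\tilde X$. Take for $Y'$ the restriction of the latter.\eop

\noindent{\it Proof of Theorem \ref{gen}}\quad
Let $\kappa^2$ be the expression in parentheses in (\ref{bound}). If $\kappa=0$, the $H_i$ commute. Otherwise $X_i:=(H_i-\tau(H_i))/\kappa$ satisfy (\ref{norm}). Using Lemma \ref{res}, Lemma \ref{ponzi}, Lemma \ref{res} again, and Proposition \ref{swin}, we have
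\begin{align*}
X\oplus0_r&\approx X'\oplus D^\alpha\oplus0_r\approx X'\oplus D^\alpha\oplus D^\mu\oplus D^\beta\\
&\approx X\oplus D^\mu\oplus D^\beta\approx0_n\oplus D^\mu\oplus D^\beta .
\end{align*}
The last tuple commutes. By Lemma \ref{sink}, there is a commuting self-adjoint tuple $Y'$ on $\hs$ with $\tn{X-Y'}\le C\sqrt m$. Then $Y_i:=\kappa Y_i'+\tau(H_i)$ satisfy (\ref{bound}). The optimality of the factor $m$ is proved in Appendix \ref{sharp}.\eop

\noindent{\it Proof of Theorem \ref{main}}\quad
We have $c_s(H_{i,N})\le2/N$, so $\lip{H_{i,N}}^2\le4/N$. Also $\Vert[H_{i,N},H_{j,N}]\Vert\le2/N$. Hence the right-hand side of (\ref{bound}) is at most $Cm^2/N$, which proves the upper bound.

For the lower bound we use Ozawa's inequality \cite{oz}. Let $H_1,H_2,Y_1,Y_2$ be self-adjoint with $[Y_1,Y_2]=0$, and let $\psi$ be a unit vector. Put $h_i:=\langle\psi,H_i\psi\rangle$, $\sigma_i:=\Vert(H_i-h_i)\psi\Vert$ and $e_i:=\Vert(H_i-Y_i)\psi\Vert$. Then
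\begin{equation}\label{oza}
\tfrac12|\langle\psi,[H_1,H_2]\psi\rangle|\le e_1\sigma_2+\sigma_1e_2+e_1e_2 .
\end{equation}
Indeed, the left-hand side equals $|{\rm Im}\langle(H_1-h_1)\psi,(H_2-h_2)\psi\rangle|$, and this expression vanishes when both $H_i$ are replaced by $Y_i$.

Suppose that $g:=\Vert[A_1,A_2]\Vert$ is the largest of the commutator norms. Choose a unit vector $\varphi\in{\mathbb C}^d$ with $|\langle\varphi,[A_1,A_2]\varphi\rangle|=g$, and apply (\ref{oza}) to $H_{1,N}$, $H_{2,N}$ and $\psi=\varphi^{\otimes N}$. Here $\sigma_i\le N^{-1/2}$, and the left-hand side is $g/(2N)$. So $e:=\sqrt N\varepsilon_N$ satisfies $g\le4e+2e^2$. Since $g\le2$, this forces $e\ge g/5$.\eop

\appendix
\section{Relative entropy and the depolarizing semigroup}\label{ent}
For density matrices, let $S(\omega,\sigma):=\Tr\omega(\log\omega-\log\sigma)$. We use three standard facts (see \cite{op}). The relative entropy is nonnegative. It does not increase when a completely positive trace preserving map is applied to both arguments. It satisfies Pinsker's inequality $\Vert\omega-\sigma\Vert_1^2\le2S(\omega,\sigma)$.

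\begin{lem}\label{mlsi}
For an invertible density matrix $\omega$,
\[
\Ent(\omega)\le I(\omega):=\sum_sS(\omega,E_s\omega)\le\sum_s\Tr(\omega-E_s\omega)\log\omega .
\]
\end{lem}
\pf This is well known. Number the sites $1,\cdots,N$. The $E_s$ are commuting conditional expectations, and $S(\omega,E_s\omega)=\Ent(\omega)-\Ent(E_s\omega)$. Hence
\[
\Ent(\omega)=\sum_sS(E_1\cdots E_{s-1}\omega,E_1\cdots E_{s-1}E_s\omega)\le I(\omega).
\]
Moreover, $\Tr(\omega-E_s\omega)\log\omega=S(\omega,E_s\omega)+S(E_s\omega,\omega)$.\eop

\noindent{\it Proof of Lemma \ref{semi}}\quad
Write $\Phi_t=\phi_N\cdots\phi_1$, where $\phi_s$ is the factor at the site $s$. Note that $\Vert H-E_sH\Vert\le c_s(H)$.

(i) With $B_s:=\phi_{s-1}\cdots\phi_1(H)$, we have
\[
\Phi_t(H^2)-\Phi_t(H)^2=\sum_s\phi_N\cdots\phi_{s+1}\big(\phi_s(B_s^2)-\phi_s(B_s)^2\big).
\]
The map $\phi_s$ is a unital bimodule map over the range of $E_s$. So $\phi_s(B_s^2)-\phi_s(B_s)^2$ does not change if $B_s$ is replaced by $B_s-E_sB_s$. By the Kadison--Schwarz inequality it is positive, and it is at most $\Vert B_s-E_sB_s\Vert^2\le c_s(H)^2$.

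(ii) We follow the entropy dissipation argument of Otto and Villani \cite{ov}; see \cite{rd,dr} for quantum versions. By continuity we may assume that $\omega$ is invertible. Put $\omega_t:=\Phi_t(\omega)$. The generator of $\Phi_t$ is $-\sum_s({\rm id}-E_s)$, so Lemma \ref{mlsi} gives $-\frac d{dt}\Ent(\omega_t)\ge I(\omega_t)$. As $\Phi_t$ commutes with $E_s$, the function $I(\omega_t)$ is nonincreasing. Hence $I(\omega_t)\le\Ent(\omega)/t$.

The maps $E_s$ and $\Phi_t$ are symmetric with respect to the trace. Therefore
\[
\frac d{dt}\Tr\omega\Phi_t(H)=-\sum_s\Tr\big[(\omega_{t/2}-E_s\omega_{t/2})\,({\rm id}-E_s)\Phi_{t/2}(H)\big].
\]
Since $({\rm id}-E_s)\phi_s=e^{-t}({\rm id}-E_s)$, we have $\Vert({\rm id}-E_s)\Phi_{t/2}(H)\Vert\le e^{-t/2}c_s(H)$. By the Pinsker and Cauchy--Schwarz inequalities, the derivative is bounded in absolute value by
\[
e^{-t/2}\lip H\sqrt{2I(\omega_{t/2})}\le v(t)\lip H\sqrt{\Ent(\omega)}.
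\]
Integration gives (ii).\eop

\section{Proof of Lemma \ref{iso}}\label{pfiso}
We apply Lemma \ref{mlsi} to a function of $\Gamma:=\Delta_y^{1/2}$, as in the classical entropy method for concentration \cite{led}. Let $f_1,\cdots,f_n$ be an orthonormal eigenbasis of $\Gamma$, with eigenvalues $r_1,\cdots,r_n$. Put
\[
q_{kl}:=\sum_s\int_{{\mathcal U}_s}|\langle f_l,uf_k\rangle|^2du .
\]
Then $q_{kl}=q_{lk}$. We claim that
\begin{equation}\label{jump}
\sum_lq_{kl}(r_l-r_k)^2\le2\quad\mbox{for every }k.
\end{equation}
Let $\Xi:\hs\to{\mathbb C}^m\otimes\hs$ be the column with entries $X_i-y_i$. As $\Xi^*\Xi=\Gamma^2$, there are orthonormal vectors $g_k$ with $\Xi f_k=r_kg_k$. For $u\in{\mathcal U}_s$, let $M$ and $M'$ be the column and the row with entries $[X_i,u]$. Both have squared norm at most $\sum_ic_s(X_i)^2$, and $[\Gamma^2,u]=\Xi^*M+M'\Xi$. Hence
\[
(r_l^2-r_k^2)\langle f_l,uf_k\rangle=r_l\langle g_l,Mf_k\rangle+r_k\langle f_l,M'g_k\rangle .
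\]
Dividing by $r_l+r_k$ when it is nonzero, we obtain
\[
(r_l-r_k)^2|\langle f_l,uf_k\rangle|^2\le|\langle g_l,Mf_k\rangle|^2+|\langle f_l,M'g_k\rangle|^2 .
\]
The sum over $l$ is at most $2\sum_ic_s(X_i)^2$. Now (\ref{jump}) follows from (\ref{norm}).

Put $\varrho:=\varrho_y(r)\ge8$, and suppose that the conclusion fails. Then $\tau(P_y(r+12))\le e^{-\varrho^2+\varrho}$. Let $h$ be the continuous function with
\[
h=0\mbox{ on }(-\infty,r],\qquad h(r+8)=4\varrho,\qquad h=2\varrho^2\mbox{ on }[r+12,\infty),
\]
which is affine on $[r,r+8]$ and on $[r+8,r+12]$. It is nondecreasing, its slopes are at most $\varrho^2/2$, and $h(r+4)=2\varrho$. Put $z:=\tau(e^{-h(\Gamma)})$ and $\omega:=e^{-h(\Gamma)}/(nz)$, and let $p_k$ be the eigenvalue of $\omega$ on $f_k$. We have $e^{-\varrho^2}\le z\le2e^{-\varrho^2+\varrho}$, and
\begin{equation}\label{tail}
\sum_{k\,:\,r_k>r+4}p_k\le e^{\varrho^2}\big(e^{-2\varrho}e^{-\varrho^2+\varrho}+e^{-2\varrho^2}\big)\le2e^{-\varrho}.
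\end{equation}
Consequently,
\begin{equation}\label{low}
\Ent(\omega)=-\log z-\sum_kp_kh(r_k)\ge\varrho^2-3\varrho-\log2-4\varrho^2e^{-\varrho}.
\end{equation}

On the other hand, put $\delta_{kl}:=h(r_l)-h(r_k)$, so that $p_l=p_ke^{-\delta_{kl}}$. By Lemma \ref{mlsi} and the symmetry of $q$,
\[
\Ent(\omega)\le\sum_{k,l}q_{kl}p_k\delta_{kl}
=\sum_{r_k<r_l}q_{kl}p_k(1-e^{-\delta_{kl}})\delta_{kl}
\le\sum_{r_k<r_l}q_{kl}p_k\min\{\delta_{kl}^2,\delta_{kl}\}.
\]
The minimum is always at most $\frac14\varrho^4(r_l-r_k)^2$. If $r_k\le r+4$, it is at most $\frac14\varrho^2(r_l-r_k)^2$. To see this, use the slope $\varrho/2$ when $r_l\le r+8$, and use $\delta_{kl}\le2\varrho^2$ and $r_l-r_k\ge4$ otherwise. By (\ref{jump}) and (\ref{tail}), we get $\Ent(\omega)\le\varrho^2/2+\varrho^4e^{-\varrho}$. With (\ref{low}), this gives
\[
\varrho^2/2-3\varrho\le\log2+(4\varrho^2+\varrho^4)e^{-\varrho}.
\]
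For $\varrho\ge8$, the left-hand side is at least $8$ and the right-hand side is less than $3$. This is a contradiction.\eop

\section{Optimality of the factor $m$}\label{sharp}
It suffices to treat $m=2k$. By \cite{cs}, there is $\delta>0$ such that, for all large $N$, there is a stabilizer code on $N$ qubits which encodes at least $k$ qubits and has distance at least $\delta N$. Let $P$ be the projection onto the code space. Let $L_1,\cdots,L_{2k}$ be self-adjoint logical Pauli operators such that $L_{2j-1}$ and $L_{2j}$ anticommute and all other pairs commute.

For each syndrome $z$, choose a Pauli operator $K_z$ of least weight with that syndrome, and denote this weight by $|z|$. The spaces $K_zP\hs$ are mutually orthogonal. With $\ell:=\lfloor\delta N/3\rfloor$, define
\[
H_i:=\sum_z\max\{1-|z|/\ell,0\}\,K_zL_iPK_z^* .
\]
Let $p$ be a one-site Pauli operator, and $z'$ the syndrome of $pK_z$. The map $z\mapsto z'$ is a bijection and changes $|z|$ by at most one. If $|z|<\ell$ or $|z'|<\ell$, then $K_{z'}^*pK_z$ has trivial syndrome and weight less than the distance, so it acts as a phase on $P\hs$. Hence $\Vert pH_ip-H_i\Vert\le1/\ell$. Expanding a one-site unitary in Pauli operators, we get $c_s(H_i)\le3/\ell$. Thus $\lip{H_i}^2\le9N/\ell^2\to0$ as $N\to\infty$, while $\sum_j\Vert[H_i,H_j]\Vert=2$ for every $i$.

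On the code space, $H_i$ acts as $L_i$. Let $\psi\in P\hs$ be a joint unit eigenvector of the commuting operators $L_{2j-1}L_{2j}$, $j=1,\cdots,k$. For any commuting self-adjoint $Y_i$, inequality (\ref{oza}) gives $(1+e_{2j-1})(1+e_{2j})\ge2$, where $e_i=\Vert(H_i-Y_i)\psi\Vert$. Therefore
\[
\Big\Vert\sum_i(H_i-Y_i)^2\Big\Vert\ge\sum_ie_i^2\ge(\sqrt2-1)^2\,\frac m2 ,
\]
although the expression in parentheses in (\ref{bound}) tends to $2$.\eop

\section{General interactions}\label{int}
An interaction $\Psi$ on $\Lambda$ assigns to each nonempty $I\subset\Lambda$ a self-adjoint operator $\Psi(I)$ acting on the sites in $I$. No lattice structure or translation invariance is assumed.

\begin{cor}
Let $\Psi_1,\cdots,\Psi_m$ be interactions, and $H_i:=\frac1N\sum_{I\subset\Lambda}\Psi_i(I)$. For $1\le k\le N$, put
\[
J_k:=\max_{i,s}\sum_{I\ni s,\ |I|\le k}\Vert\Psi_i(I)\Vert,\qquad
\delta_k:=\max_{i,s}\sum_{I\ni s,\ |I|>k}\frac{\Vert\Psi_i(I)\Vert}{|I|}.
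\]
Then there are mutually commuting self-adjoint $Y_1,\cdots,Y_m\in\al$ such that
\[
\max_i\Vert H_i-Y_i\Vert\le\frac{CmJ_k}{\sqrt N}+\delta_k .
\]
\end{cor}
\pf Let $H_i'$ be the part of $H_i$ coming from the sets with $|I|\le k$. Then $\Vert H_i-H_i'\Vert\le\delta_k$ and $c_s(H_i')\le2J_k/N$. Since terms with disjoint supports commute,
\[
\Vert[H_i',H_j']\Vert\le\frac2{N^2}\sum_s\ \sum_{I,I'\ni s,\ |I|,|I'|\le k}\Vert\Psi_i(I)\Vert\,\Vert\Psi_j(I')\Vert\le\frac{2J_k^2}N .
\]
Apply Theorem \ref{gen} to $H_1',\cdots,H_m'$.\eop

With $k=N$, the error is $O(N^{-1/2})$ whenever $\sum_{I\ni s}\Vert\Psi_i(I)\Vert$ is bounded uniformly in the site and the volume. This includes all translation invariant finite range interactions, in every lattice dimension. Appendix D of \cite{og} treats the larger class of translation invariant interactions with $\sum_{I\ni0}|I|^{-1}\Vert\Psi_i(I)\Vert<\infty$. There $J_k=O(k)$ and $\delta_k\to0$ uniformly in the volume, so the choice $k=\lfloor N^{1/4}\rfloor$ recovers that result with an error bound.

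\end{document}
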